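\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ann}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\FKh}{\mathcal F_{\mathit{Kh}}}
\newcommand{\FCK}{\mathbf F_{\mathit{CK}}}
\newcommand{\CCK}{C_{\mathit{CK}}}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\qHH}{\mathit{qHH}_0}
\newcommand{\Uq}{\mathcal U_q(\mathfrak{sl}_2)}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\coev}{\mathit{coev}}
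\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tg}{\widetilde\gamma}

\title{Quantum Link Homology via the Universal Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beliakova, Putyra, and Wehrli proved that their quantum annular homology is a
link invariant, functorial up to signs and powers of $q$, with a compatible
action of $\Uq$. We give an elementary proof of this theorem. The complex is
obtained from the classical annular Khovanov complex by lifting contractible
circles and crossings to the universal cover of the annulus and letting the
deck transformation act as $q^{\deg}$. Its differential is explicit and
visibly commutes with $\Uq$. Invariance and functoriality reduce to the
commutativity of two saddles, which is checked in four cases. A direct argument
identifies this complex with the original one.
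\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Background and Overview}

The annular link homology of Asaeda, Przytycki, and Sikora \cite{APS} carries
an action of $\mathfrak{sl}_2$, found by Grigsby, Licata, and Wehrli
\cite{GLW}. Beliakova, Putyra, and Wehrli \cite{BPW} deformed both the homology
and the action. They write an annular link $L$ as the closure $\widehat T$ of
an $(n,n)$--tangle diagram $T$ and take the Chen--Khovanov complex $\CCK(T)$ of
graded bimodules over the algebra $A^n$ \cite{CK}. To each of its terms they
apply the functor
\begin{equation}\label{eq:qHH}
  \qHH(A^n,M):=M\big/\operatorname{span}\{ym-q^{|y|}my \mid
  y\in A^n \text{ homogeneous},\ m\in M\}.
\end{equation}
The result is the \emph{quantum annular complex}. It has a homological, a
quantum, and an annular grading. The following is the main theorem of
\cite{BPW}.

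\begin{itheorem}[{\cite[Theorem B]{BPW}}]\label{thm:main}
Let $\kk$ be a commutative ring and $q\in\kk$ a unit. Then
$\qHH(A^n,\CCK(T))$ is a triply graded complex of $\Uq$--modules, whose
homotopy type depends only on the annular link $\widehat T$. An annular link
cobordism induces a $\Uq$--linear chain map. Up to homotopy and a factor
$\pm q^k$, this map depends only on the isotopy class of the cobordism, and
identities and compositions are preserved.
\end{itheorem}

The original proof develops horizontal traces and shadows of bicategories. It
computes the quantum Hochschild homology of $A^n$ from a twisted form of
Keller's $K$--theoretic invariance \cite{Ke} and the finiteness of the global
dimension of $A^n$ \cite{BS}. The quantum group then enters through the
Grothendieck group of $A^n$. Lipshitz \cite{Li} gave a short proof that quantum
Hochschild homology yields a link invariant up to isomorphism, but did not
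treat cobordisms or the quantum group. The strictly functorial version in
\cite{BHPW} rests on the computation from \cite{BPW}.

In this paper we prove Theorem~\ref{thm:main} without these tools. Apart from
general position, we use only Bar-Natan's theorem on tangles in a disk and the
construction of the Chen--Khovanov bimodules with their gluing isomorphism.
Neither involves the annulus or the parameter $q$. We do not revisit the other
theorems of \cite{BPW}, such as the one on higher Hochschild homology.

\subsection*{Link Homology via Lifts}

A generator of the classical annular complex is a resolution with a label
$v_\pm$ on each essential circle and $w_\pm$ on each trivial one. We attach
$w_\pm$ to a \emph{lift} $\tg$ of the trivial circle to the universal cover,
and impose the relation
\[
  w_\pm[\tau\tg]=q^{\pm1}\,w_\pm[\tg],
\]
where $\tau$ is the deck transformation. The degree shift of each crossing is
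treated in the same way. Saddles act by the classical formulas, except that a
pair of essential circles is created or destroyed by the quantum coevaluation
or evaluation. This defines a complex $C(D)$ for every annular diagram $D$,
without cutting the annulus open.

\begin{itheorem}\label{thm:model}
For each $(n,n)$--tangle diagram $T$ there is an isomorphism of triply graded
complexes $\qHH(A^n,\CCK(T))\cong C(\widehat T)$, natural with respect to
tangle cobordisms.
\end{itheorem}

The relation above is modeled on the rule from \cite[Section 6.2]{BPW} for
moving a surface through a membrane. For curves that cross a radius twice, our
saddle formulas appear in \cite[Section 6.4]{BPW}. Akhmechet, Krushkal, and
Willis \cite{AKW} analyzed general saddle maps, on generators defined up to
powers of $q$. In both papers the formulas are consequences of the trace
construction. The use of lifts fixes all the powers of $q$, so that the
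formulas can serve as a definition.

The map in Theorem~\ref{thm:model} is the annular gluing map of Lawson,
Lipshitz, and Sarkar \cite[Section 5]{LLS}, a quantum version of which is due
to Akhmechet, Gerhardt, and Willis \cite{AGW}. We construct it for our complex
and prove directly that it is bijective.

\subsection*{Strategy for the Proof of Theorem \ref{thm:main}}

We first prove the theorem for $C(D)$. The quantum group acts on the labels of
essential circles, and all our maps intertwine this action by inspection. The
only real computation is that saddles in disjoint disks commute. It implies
that a disk in the annulus, once lifted, determines a functor on the ordinary
Bar-Natan category of that disk. Reidemeister moves and movie moves take place
in disks, so invariance and functoriality follow. Changing the lift of a disk
multiplies a homogeneous map by a power of $q$, which accounts for the factor
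$q^k$. Theorem~\ref{thm:model} then transfers everything to the original
complex.

\subsection*{Outline}

Section~\ref{sec:tqft} assigns modules to curves and maps to surfaces. The
complex $C(D)$ is studied in Section~\ref{sec:homology}.
Section~\ref{sec:comparison} proves Theorem~\ref{thm:model} and deduces
Theorem~\ref{thm:main}. Standard facts about $\Uq$ and cobordisms are stated in
the Appendix.

\subsection*{Basic conventions and notation}

The annulus is $\Ann=\R^2/\tau$, where $\tau$ is the translation by one unit to
the right. A circle in $\Ann$ is \emph{trivial} if it bounds a disk and
\emph{essential} otherwise. Disjoint essential circles are ordered from the
lowest to the highest.

We write $\deg$ for the quantum degree and $\{s\}$ for its upward shift. Let
$W=\kk[X]/(X^2)$, with basis $w_+=1$, $w_-=X$ and $\deg w_\pm=\pm1$. It is a
Frobenius algebra with counit $\epsilon(w_+)=0$, $\epsilon(w_-)=1$ and
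comultiplication
\[
  w_+\mapsto w_+\otimes w_-+w_-\otimes w_+,\qquad w_-\mapsto w_-\otimes w_-.
\]
The associated TQFT is denoted by $\FKh$. Let $V$ be free on $v_+$ and $v_-$,
both of quantum degree $0$. The annular degree is $\pm1$ on $v_\pm$ and $0$ on
$W$. We set
\begin{equation}\label{eq:ev}
\begin{gathered}
  \ev(v_+\otimes v_-)=q,\qquad \ev(v_-\otimes v_+)=1,\qquad
  \ev(v_\pm\otimes v_\pm)=0,\\
  \coev(1)=v_+\otimes v_-+q^{-1}v_-\otimes v_+.
\end{gathered}
\end{equation}

\section{Deformation of the annular TQFT}\label{sec:tqft}

We define a module for every collection of circles in the annulus and a map for
every elementary move. We then show that distant moves commute and pass from
moves to cobordisms.

\subsection{Circles and their lifts}

Call a connected subset $Z\subset\Ann$ \emph{liftable} if its inclusion lifts
to $\R^2$. The powers of $\tau$ then permute its lifts $\widetilde Z$ freely
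and transitively. For a graded module $M$, let $M_Z$ be the sum of copies
$M[\widetilde Z]$ of $M$, one for each lift, modulo the relation
\begin{equation}\label{eq:deck}
  m[\tau\widetilde Z]=q^{\deg m}\,m[\widetilde Z].
\end{equation}
Any one lift identifies $M_Z$ with $M$.

\begin{definition}
For a collection $\Gamma\subset\Ann$ of disjoint circles, put
\[
  \F(\Gamma):=\bigotimes_{\delta\text{ essential}}V\ \otimes
  \bigotimes_{\gamma\text{ trivial}}W_\gamma .
\]
The quantum group acts on the ordered product of the factors $V$ as in
Appendix~\ref{sec:rep}, and trivially on the other factors.
\end{definition}

An isotopy of $\Gamma$ preserves the order of essential circles and, by path
lifting, carries along the lifts of trivial ones. It therefore induces an
isomorphism of these modules, which depends only on the homotopy class of the
isotopy.

\subsection{Elementary moves}

Let $P\subset\Ann$ be a disk with a chosen lift $\tP$. There are four
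\emph{elementary moves} in $P$. The \emph{birth} of a circle $\gamma$ inserts
$w_+[\tg]$, where $\tg\subset\tP$. Its \emph{death} sends $w[\tg]$ to
$\epsilon(w)$. A \emph{dot} on an arc $\Gamma\cap P$ acts by zero if the arc
lies on an essential circle. Otherwise it sends $w[\tg]$ to $(Xw)[\tg]$, where
$\tg$ is the lift of that circle meeting $\tP$.

A \emph{saddle} reconnects two arcs $\Gamma\cap P$. It merges two circles into
one or splits one into two. An even number of these three circles are
essential, which leaves three possibilities.

\begin{itemize}
\item[(S1)] \emph{All three circles are trivial.} Their union with $P$ is
liftable. We use the lift containing $\tP$ and apply the multiplication or
comultiplication of $W$.

\item[(S2)] \emph{A trivial circle $\gamma$ merges with, or splits off, an
essential circle.} Let $\tg$ be its lift meeting $\tP$. The merge and the split
are
\[
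  v\otimes w_+[\tg]\mapsto v,\quad v\otimes w_-[\tg]\mapsto0
  \qquad\text{and}\qquad v\mapsto v\otimes w_-[\tg].
\]

\item[(S3)] \emph{Two essential circles merge into a trivial circle $\gamma$,
or conversely.} The essential circles are neighbors and lift to two lines.
Surgery in all the lifts of $P$ cuts the band between these lines into disks,
whose boundaries are the lifts of $\gamma$. Two of them meet $\tP$: the
\emph{left lift} $\gamma^L$, which runs between $\tau^{-1}\tP$ and $\tP$, and
the \emph{right lift} $\gamma^R=\tau\gamma^L$. The merge and the split are
\[
  v\otimes v'\mapsto\ev(v\otimes v')\,w_-[\gamma^R]
  \qquad\text{and}\qquad
  w_+[\gamma^L]\mapsto\coev(1),\quad w_-[\gamma^L]\mapsto0.
\]
\end{itemize}

Each map is the identity on the circles not involved. For $q=1$ the lifts play
no role and these are the maps of \cite{APS}.

The maps are compatible with isotopies, provided that $\tP$ is carried along.
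Hence the map of a sequence of isotopies and moves does not change when the
sequence is deformed continuously with its ends fixed.

We shall say that a saddle \emph{absorbs} a trivial circle $\gamma$ if it
merges $\gamma$ into another circle and $\gamma$ carries $w_+[\tg]$, with $\tg$
meeting $\tP$. By (S1) and (S2), such a saddle just deletes this factor. The
other circle keeps its label, and its lifts before and after the merge
correspond when they share an arc.

\begin{lemma}\label{lem:basic}
The maps of elementary moves have the following properties.
\begin{enumerate}
\item They are $\Uq$--linear and preserve the annular degree. A birth or death
has degree $1$, a saddle $-1$, and a dot $-2$.
\item Replacing $\tP$ with $\tau\tP$ multiplies a map of degree $d$ by $q^d$.
\item A saddle and its reverse are adjoint for the perfect pairing on
$\F(\Gamma)$ in which $v_+,v_-$ are orthonormal and
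$\langle w[\tg],w'[\tg]\rangle=\epsilon(ww')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degrees are read off from the formulas. On the factors $V$ each map acts as
the identity, or as $\ev$ or $\coev$ in two neighboring positions, so it is an
intertwiner. Translating all lifts by $\tau$ acts on $\F(\Gamma)$ as
$q^{\deg}$ and conjugates the map for $\tP$ into the map for $\tau\tP$. This
gives (2).

The pairing is well defined because $\epsilon(ww')=0$ unless
$\deg w+\deg w'=0$. Statement (3) is clear for (S1) and (S2). For (S3), the
equality $w_-[\gamma^R]=q^{-1}w_-[\gamma^L]$ shows that the merges of
$v_+\otimes v_-$ and $v_-\otimes v_+$ pair with $w_+[\gamma^L]$ to $1$ and
$q^{-1}$. These are the coefficients of $\coev(1)$.
\end{proof}

\subsection{Commutativity of distant moves}

\begin{proposition}\label{prop:commute}
The maps of elementary moves in disjoint lifted disks $P$ and $Q$ commute.
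\end{proposition}
\begin{proof}
Discard the circles of $\Gamma$ that miss both disks and let
$G=\Gamma\cup P\cup Q$. By Lemma~\ref{lem:basic}(2) we may choose $\tP$ and
$\tQ$ as we like. If $G$ is disconnected, as happens when one move is a birth
or death, then the maps act on different tensor factors. If $G$ is liftable,
choose $\tP$ and $\tQ$ in one lift of $G$. All the maps are then those of
$\FKh$, and they commute.

Suppose that $G$ is connected and not liftable. If one move is a dot, then the
other is a dot on the same essential circle or a saddle of type (S2) or (S3).
Such a saddle is annihilated by a dot on any of its three circles, so both
compositions vanish.

It remains to treat two saddles. Write $\Gamma_P$, $\Gamma_Q$, and
$\Gamma_{PQ}$ for the results of the surgeries. The circles of $\Gamma$ and
$\Gamma_{PQ}$ bound a connected surface of Euler characteristic $-2$, whose
projection to $G$ is a homotopy equivalence. There are two or four of these
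\emph{boundary circles}, and an even number of them are essential. If there are
four, then they generate the first homology of the surface, so they are not all
trivial. Thus at most two boundary circles are trivial. Both compositions have
degree $-2$, whereas $V$ has degree $0$. Hence they vanish unless exactly two
boundary circles are trivial and every trivial circle of $\Gamma$ carries
$w_+$. We assume this from now on.

Choose a trivial boundary circle $\gamma$ with the least number $k$ of arcs in
$P\cup Q$. By Lemma~\ref{lem:basic}(3) we may reverse both saddles, so we can
assume $\gamma\subset\Gamma$. Note that $\Gamma$ has four arcs in $P\cup Q$
altogether.

\smallskip\noindent\emph{Case $k=1$.}
Say $\gamma$ meets $P$. In either order, the saddle in $P$ absorbs $\gamma$.
This preserves the types, the order, and the lifts of the circles through $Q$.
The saddle in $Q$ is therefore given by the same formula before and after.

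\smallskip\noindent\emph{Case $k=2$.}
Since $G$ is connected, $\gamma$ has one arc in each disk. No other circle of
$\Gamma$ lies inside $\gamma$. Indeed, it would be trivial, so by minimality it
would contain both remaining arcs, and $G$ would be liftable. Hence $P$, $Q$,
and the disk bounded by $\gamma$ form one larger disk. Choose all lifts inside
one lift of it. Either composition first absorbs $\gamma$ and then acts as the
saddle on $\Gamma\setminus\gamma$ in the larger disk.

\smallskip\noindent\emph{Case $k=3$.}
Here $\Gamma=\gamma\cup\delta$, where $\delta$ has a single arc, say in $Q$.
The saddle in $P$ splits $\gamma$ into a circle $\delta'$ that meets $Q$ and a
circle $\delta''$ that does not. Both $\delta$ and $\delta''$ are boundary
circles with one arc, so they are essential by minimality. Then $\delta'$ is
essential too, and it lies between them. It follows that $\Gamma_Q$ is one
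essential circle and $\Gamma_{PQ}=\gamma'\cup\delta''$ with $\gamma'$ trivial.

Let $\tg$ be the left lift of $\gamma$ at $\tP$, and choose $\tQ$ to meet it.
Along the line covering $\delta'$, the disks appear in the order
$\tau^{-1}\tP$, $\tQ$, $\tP$, $\tau\tQ$. Hence the right lift $\tg'$ of
$\gamma'$ at $\tQ$ meets $\tP$. The composition through $\Gamma_Q$ uses (S2)
twice and gives
\[
  v\otimes w_+[\tg]\longmapsto v\otimes w_-[\tg'].
\]
The composition through $\Gamma_P$ uses (S3) twice. It gives the same result
with $(\ev\otimes1)(1\otimes\coev)$ or $(1\otimes\ev)(\coev\otimes1)$ applied
to $v$. Both of these maps are the identity.

\smallskip\noindent\emph{Case $k=4$.}
Now $\Gamma=\gamma$ and $\Gamma_{PQ}=\gamma'$ are single trivial circles, so
the arcs in $P$ and $Q$ alternate along $\gamma$. By planarity one saddle, say
the one in $P$, is attached inside $\gamma$ and the other outside. The first
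splits $\gamma$ into two trivial circles. The second splits it into two
essential circles, because $G$ is not liftable.

Let $\tg$ be the left lift of $\gamma$ at $\tQ$, and choose $\tP$ to meet it.
The saddle in $\tP$ cuts $\tg$ into a circle $\tg_1$ meeting $\tau^{-1}\tQ$ and
a circle $\tg_2$ meeting $\tQ$. The saddle in $\tQ$ merges $\tau\tg_1$ and
$\tg_2$ into the right lift $\tg'$ of $\gamma'$ at $\tP$. By \eqref{eq:deck},
the composition through $\Gamma_P$ is
\[
  w_+[\tg]\mapsto
  q^{-1}w_+[\tau\tg_1]\otimes w_-[\tg_2]+q\,w_-[\tau\tg_1]\otimes w_+[\tg_2]
  \mapsto(q^{-1}+q)\,w_-[\tg'].
\]
The composition through $\Gamma_Q$ sends $w_+[\tg]$ to
$\ev(\coev(1))\,w_-[\tg']$, which is the same element.
\end{proof}

\subsection{Cobordisms in a disk}

Let $\BN(P)$ be the Bar-Natan category of flat tangles in a disk $P$ with fixed
endpoints, see Appendix~\ref{sec:tangles}.

\begin{proposition}\label{prop:local}
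Fix a lifted disk $P\subset\Ann$ and a flat tangle $T_{\mathrm{out}}$ in its
complement. Then $T\mapsto\F(T\cup T_{\mathrm{out}})$ extends to a linear,
degree preserving functor from $\BN(P)$ to graded $\Uq$--modules. Replacing
$\tP$ with $\tau\tP$ multiplies the map of a cobordism of degree $d$ by $q^d$.
The maps of cobordisms over disjoint disks commute.
\end{proposition}
\begin{proof}
Decompose a cobordism into isotopies and elementary moves, and lift the disks
of all the moves into $\tP$. We check that the resulting map is unchanged by
the modifications in Theorem~\ref{thm:movies}(1). Continuous deformations were
discussed above, and exchanges of distant moves are covered by
Proposition~\ref{prop:commute}. A saddle that cancels a birth absorbs the new
circle, so the pair acts as the corresponding isotopy. The same holds for a
split canceled by a death, by the counit axiom and (S2).

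The relation with two dots holds because $X^2=0$. Each of the other local
relations can be isotoped so as to involve only births, deaths, and dots on one
small circle. They then read $\epsilon(1)=0$, $\epsilon(X)=1$, and
$w=\epsilon(Xw)1+\epsilon(w)X$, all of which hold in $W$. The remaining claims
follow move by move from Lemma~\ref{lem:basic} and
Proposition~\ref{prop:commute}.
\end{proof}

\section{Quantum annular homology}\label{sec:homology}

We now apply $\F$ to the cube of resolutions and prove the assertions of
Theorem~\ref{thm:main} for the resulting complex.

\subsection{The chain complex}

Let $D\subset\Ann$ be an oriented link diagram with $n_-$ negative crossings.
Write $D_\xi$ for the resolution with smoothing $\xi_c\in\{0,1\}$ at each
crossing $c$. Put $s_c(\xi)=\xi_c+1$ if $c$ is positive and $s_c(\xi)=\xi_c-2$
if it is negative. The sum of these numbers is the usual degree shift of
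$D_\xi$. Using \eqref{eq:deck} with $Z=\{c\}$, define
\[
  C^i(D):=\bigoplus_{|\xi|=i+n_-}
  \F(D_\xi)\otimes\bigotimes_c\big(\kk\{s_c(\xi)\}\big)_c .
\]
For an edge of the cube that changes the smoothing at $c$, choose a lift
$\widetilde c$ and let $f_{\widetilde c}$ be the saddle map in a small disk
around it. The edge map is
\[
  x\otimes1[\widetilde c\,]\longmapsto f_{\widetilde c}(x)\otimes1[\widetilde c\,],
\]
tensored with the identity at the other crossings. It does not depend on
$\widetilde c$, because $f_{\tau\widetilde c}=q^{-1}f_{\widetilde c}$ and $s_c$
increases by one. The cube commutes by Proposition~\ref{prop:commute}. With the
usual signs on the edges, $C(D)$ becomes a complex of $\Uq$--modules whose
differential preserves the quantum and annular degrees.

An isotopy of diagrams carries along the lifts of circles and crossings. It
thus induces an isomorphism of complexes, which depends only on its homotopy
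class. For example, one full turn around the annulus acts as $q^{\deg}$.

\subsection{Invariance and functoriality}

\begin{theorem}\label{thm:C}
The homotopy type of $C(D)$, as a triply graded complex of $\Uq$--modules, is
an invariant of annular links. Link cobordisms act functorially by
$\Uq$--linear chain maps. These are isotopy invariant up to $\Uq$--linear
homotopy and a factor $\pm q^k$.
\end{theorem}
\begin{proof}
Suppose a disk $P$ divides $D$ into a tangle diagram $T\subset P$ and an outer
part $T_{\mathrm{out}}$. Choose a lift $\tP$. By Proposition~\ref{prop:local},
resolving the crossings of $T_{\mathrm{out}}$ as above gives a functor
\[
  \Phi\colon T'\longmapsto C(T'\cup T_{\mathrm{out}})
\]
from $\BN(P)$ to complexes of $\Uq$--modules. Lift all crossings of $T$ into
$\tP$. This identifies $C(D)$ with the total complex of
$\Phi\llbracket T\rrbracket$. Consequently, chain maps and homotopies between
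formal brackets in $P$ induce $\Uq$--linear chain maps and homotopies between
our complexes. All of them preserve the annular degree.

Consider a component $T'\{s\}\to T''\{s'\}$ of such a map, given by a cobordism
of degree $d$. Replacing $\tP$ with $\tau\tP$ multiplies it by $q^{d+s'-s}$, by
Proposition~\ref{prop:local} and \eqref{eq:deck}. The exponent is the total
degree of the component. A homogeneous chain map therefore changes by one
overall power of $q$, and it does not change at all if its degree is zero.

By Theorem~\ref{thm:BN}, each Reidemeister move thus induces a homotopy
equivalence that preserves all three gradings. This proves invariance. Each
birth, death, or saddle induces a chain map, determined up to a power of $q$.
To a movie of a cobordism we assign the composition of these maps and of the
maps induced by the isotopies between the moves. This assignment preserves
identities and compositions.

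It remains to check the modifications in Theorem~\ref{thm:movies}(2). A
continuous deformation has no effect when the lifts are carried along. Moves in
disjoint disks commute by Proposition~\ref{prop:local}. For a movie move in a
disk $P$, we may choose all the lifts involved inside one $\tP$, at the cost of
a power of $q$. The two maps are then obtained by applying $\Phi$ to the maps
of isotopic tangle cobordisms. By Theorem~\ref{thm:BN} they are homotopic up to
sign.
\end{proof}

\section{Comparison with quantum Hochschild homology}\label{sec:comparison}

This section identifies $C(\widehat T)$ with the complex from \cite{BPW}. We
recall the Chen--Khovanov bimodules, map them to the modules of
Section~\ref{sec:tqft}, and reduce bijectivity to the case of parallel strands.

\subsection{Chen--Khovanov bimodules}

The facts in this subsection are from \cite{CK}. We use the presentation with
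platforms of arbitrary size from \cite[Section 2]{LLS}, with the sign of the
grading chosen as in \cite{BPW}. Tangles are drawn from right to left, so that
$T'T$ has $T'$ on the left.

Fix an integer $p$ that has the same parity as, and is no smaller than, the
number of endpoints on either side of each tangle considered. The bimodules do
not depend on this choice. Given $\ell+r=p$, let $T^+$ be the flat tangle $T$
with $\ell$ horizontal strands added below and $r$ above. These strands and
their endpoints form the lower and upper \emph{platforms}. A crossingless
matching $a$ of $\ell+n+r$ points is \emph{admissible} if none of its arcs has
both ends on the same platform. Write $a^!$ for its mirror image and
$N(a)=(p+n)/2$ for its number of arcs. Then
\[
  \FCK(T):=\bigoplus_{\ell+r=p}\ \bigoplus_{a,b\text{ admissible}}
  \FKh(b^!\,T^+a)\big/\mathcal I ,
\]
where $\mathcal I$ is spanned by the labeled diagrams in which
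\begin{itemize}
\item[(i)] a circle containing a platform strand is labeled $w_-$, or
\item[(ii)] a circle contains two strands of the same platform.
\end{itemize}
An element $x\in\FKh(b^!\,T^+a)$ has quantum degree $|x|=\deg x-N(b)$ and
annular degree $r-\ell$. Cobordisms act through $\FKh$, and
$\CCK(T)=\FCK\llbracket T\rrbracket$ for a tangle diagram $T$.

Let $\sigma_b$ be the cobordism from $b\,b^!$ to the identity tangle that joins
each arc to its mirror image by one saddle. It has degree $-N(b)$. For
$x\in\FKh(b^!\,T^+a)$ and $y\in\FKh(c^!\,T'^+b)$, the product $xy$ is obtained
by placing $y$ to the left of $x$ and applying $\sigma_b$. The product is zero
when the middle matchings differ. This makes the module of the identity tangle
on $n$ points an algebra $A^n$ and each $\FCK(T)$ a bimodule. For tangles
composed along $n$ points it induces an isomorphism
\begin{equation}\label{eq:glue}
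  \FCK(T)\otimes_{A^n}\FCK(T')\cong\FCK(T'T).
\end{equation}
The unit of $A^n$ is the sum of orthogonal idempotents $e_a$, where $e_a$ is
the diagram $a^!a$ with all labels $w_+$.

\subsection{The closure map}

Let $T$ be a flat $(n,n)$--tangle and $x\in\FKh(b^!\,T^+a)$. Put $\Xi(x)=0$ if
$a\neq b$. Otherwise draw $a^!\,T^+a$ in the strip $(0,1)\times\R$. Its circles
are lifts of trivial circles in $\Ann$, so $x$ determines an element of the
module that $\F$ assigns to them. Apply $\sigma_a$ across the line
$\{0\}\times\R$, in a disk lifted so as to meet this line. The result lies in
$V^{\otimes\ell}\otimes\F(\widehat T)\otimes V^{\otimes r}$. Define
$\Xi(x)\in\F(\widehat T)$ as its coefficient at $v_+^{\otimes\ell}$ and
$v_-^{\otimes r}$.

The map $\Xi$ preserves both degrees. By Proposition~\ref{prop:local} it
commutes with the maps induced by cobordisms of $T$.

\begin{lemma}
The map $\Xi$ vanishes on $\mathcal I$.
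\end{lemma}
\begin{proof}
An element of type (i) lies in the image of a dot on a platform strand. The dot
commutes with $\sigma_a$, after which it sits on an essential circle and acts
by zero.

For type (ii), extend $\sigma_a$ by the identity to a surface in
$\Ann\times[0,1]$. Its map is a tensor product over the components of this
surface. Consider the component containing the circle from (ii). Suppose it has
$t$ trivial and $e$ essential boundary circles. The essential ones are all
outputs, and two of them belong to the same platform. The degree of the
component is its Euler characteristic, which is at most $2-t-e$. A nonzero map
has degree at least $-t$, which forces $e=2$. The annular degree is preserved,
so the two essential circles receive opposite labels. The coefficient defining
$\Xi$ requires equal labels, so it is zero.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $T$ and $T'$ be flat tangles composable in both orders. Let
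$\rho\colon\F(\widehat{TT'})\to\F(\widehat{T'T})$ be the isomorphism induced by
half a turn of the annulus to the right. Then
\[
  \rho\,\Xi(yx)=q^{|y|}\,\Xi(xy)
\]
for all homogeneous $x\in\FCK(T)$ and $y\in\FCK(T')$.
\end{lemma}
\begin{proof}
We may assume $x\in\FKh(b^!\,T^+a)$ and $y\in\FKh(a^!\,T'^+b)$, since for other
pairs of summands both sides vanish. Each side is computed by placing $x$ and
$y$ in $\R^2$, applying $\sigma_a$ and $\sigma_b$, and taking the same
coefficient. The horizontal positions of the lifts are as follows.
\[
\begin{array}{c|cccc}
 & \sigma_a & y & \sigma_b & x\\ \hline
 \Xi(xy) & 0 & (0,1/2) & 1/2 & (1/2,1)\\
 \rho\,\Xi(yx) & 1 & (1,3/2) & 1/2 & (1/2,1)
\end{array}
\]
The cobordisms $\sigma_a$ and $\sigma_b$ commute. The only difference is that
$y$ and $\sigma_a$ are translated by $\tau$, which contributes
$q^{\deg y-N(a)}=q^{|y|}$.
\end{proof}

If $T'$ is the identity tangle, then $\rho$ only slides $T$ inside the strip,
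so it is the identity of $\F(\widehat T)$. The lemma then says that $\Xi$
respects the relation in \eqref{eq:qHH}. We obtain a map
\begin{equation}\label{eq:Xi}
  \Xi\colon\qHH(A^n,\FCK(T))\longrightarrow\F(\widehat T).
\end{equation}

\subsection{Bijectivity}

The next lemma is a diagrammatic form of the triangularity of $A^n$ known from
\cite{BS}. It is remarked in the introduction of \cite{BPW} that this part of
the Hochschild homology can be computed by hand.

\begin{lemma}\label{lem:span}
The idempotents $e_a$ span $\qHH(A^n,A^n)$.
\end{lemma}
\begin{proof}
The relation in \eqref{eq:qHH} kills $e_aA^ne_b$ for $a\neq b$. Call an arc of
$a$ \emph{inner} if it has no end on a platform. Let $X_i$ be the dot on the
arc $i$, which is zero unless $i$ is inner. The module $e_aA^ne_a$ is spanned
by the monomials $X_Je_a=\prod_{i\in J}X_i\,e_a$, where $J$ is a set of inner
arcs. We show that $X_Je_a$ vanishes in $\qHH$ when $J\neq\emptyset$. The
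induction is first on the total length of the arcs of $a$, where the length of
an arc is the distance between its ends. It is then on the total nesting depth
of the arcs in $J$.

Choose $i\in J$ that is not enclosed by another arc of $J$. Since $p\geq n$ and
$a$ has an inner arc, some arc joins the two platforms and so encloses $i$. Let
$j\notin J$ be the innermost arc enclosing $i$, and write the four endpoints as
$j_1<i_1<i_2<j_2$. Replace $i$ and $j$ with the arcs $i'=(j_1,i_1)$ and
$j'=(i_2,j_2)$. Each new arc has an end off the platforms, so the resulting
matching $b$ is admissible. Its total length is smaller than that of $a$.

Let $s\in e_aA^ne_b$ and $s'\in e_bA^ne_a$ be the diagrams with all labels
$w_+$. Both have degree $-1$. Apart from absorbing circles, each of their
products is one merge followed by one split, so
\[
  ss'=(X_i+X_j)e_a,\qquad s's=(X_{i'}+X_{j'})e_b.
\]
The arcs in $J'=J\setminus\{i\}$ are common to $a$ and $b$, so $X_{J'}$
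commutes with $s$ and $s'$. In $\qHH$ we get
\[
  X_Je_a+X_{J'}X_je_a=(X_{J'}s)s'=q\,s'(X_{J'}s)
  =q\,X_{J'}(X_{i'}+X_{j'})e_b .
\]
The second term on the left and both terms on the right vanish by induction.
\end{proof}

\begin{proposition}\label{prop:iso}
The map \eqref{eq:Xi} is an isomorphism for every flat $(n,n)$--tangle $T$.
\end{proposition}
\begin{proof}
Suppose first that $T$ is the identity. The cobordism $\sigma_a$ splits each
circle of $a^!a$ by a saddle of type (S3). The lift in the strip is the right
lift, and $w_+[\gamma^R]\mapsto q\,\coev(1)$. Hence
\begin{equation}\label{eq:ua}
  \Xi(e_a)=q^{(p+n)/2}\,u_a ,
\end{equation}
where $u_a\in V^{\otimes n}$ has $\coev(1)$ at the ends of each inner arc,
$v_-$ at each point joined to the lower platform, and $v_+$ at each point
joined to the upper one.

Order the standard basis of $V^{\otimes n}$ lexicographically with $v_+>v_-$.
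The leading term of $u_a$ has coefficient $1$ and carries $v_+\otimes v_-$ on
each inner arc. Every basis vector is the leading term for exactly one triple
$(\ell,r,a)$. To find it, read $v_+$ and $v_-$ as opening and closing brackets,
join the matched pairs, join the unmatched brackets to the platforms, and add
arcs between the platforms until $\ell+r=p$. Thus the vectors $u_a$ form a
basis. By Lemma~\ref{lem:span}, $\Xi$ takes a spanning family to a basis, so it
is an isomorphism.

For general $T$ we use induction on $n$. A closed loop of $T$ contributes the
same factor $W$ to both sides, so assume there is none. If $T$ is not the
identity, then $T=T_2T_1$ factors through $m<n$ points. By \eqref{eq:glue} and
\eqref{eq:qHH}, the formula $\theta(yx)=q^{|y|}xy$, for $x\in\FCK(T_1)$ and
$y\in\FCK(T_2)$, defines an isomorphism
\[
  \theta\colon\qHH(A^m,\FCK(T_1T_2))\longrightarrow\qHH(A^n,\FCK(T_2T_1)).
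\]
Indeed, it exchanges the relations of the tensor product with those in
\eqref{eq:qHH}, up to powers of $q$. Lemma~\ref{lem:rotate} says that
$\Xi\theta=\rho\,\Xi$, so the claim for $T$ follows from the claim for
$T_1T_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:model} and \ref{thm:main}]
Let $T$ be a tangle diagram, and lift all crossings of $\widehat T$ to the
strip $(0,1)\times\R$. The maps \eqref{eq:Xi} for the resolutions of $T$
preserve degrees and commute with cobordisms, in particular with the edge maps
of the cube. By Proposition~\ref{prop:iso} they form a natural isomorphism of
complexes. This proves Theorem~\ref{thm:model}. Together with
Theorem~\ref{thm:C} it gives Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The action and the cobordism maps obtained in this way are those of
\cite{BPW}. There the action on $\qHH(A^n,A^n)$ is defined by $e_a\mapsto u_a$,
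which differs from \eqref{eq:ua} by an overall unit. It is carried to other
resolutions by $\theta$ and by removing loops, and $\Xi$ respects both
operations. The cobordism maps are compositions of maps of tangle cobordisms
and of the maps $\theta$, in which $|y|$ includes the degree shifts of the
crossings that are moved. Under $\Xi$ the latter become the maps of isotopies,
by Lemma~\ref{lem:rotate} and \eqref{eq:deck}.
\end{remark}

\appendix
\section{Background survey}

\subsection{Representations of $\Uq$}\label{sec:rep}

We follow the conventions of \cite{BPW}. The algebra $\Uq$ is generated by $E$,
$F$, and $K^{\pm1}$, subject to $KE=q^2EK$, $KF=q^{-2}FK$, and
$K-K^{-1}=(q-q^{-1})(EF-FE)$. On a tensor product these generators act as
$E\otimes K+1\otimes E$, $F\otimes1+K^{-1}\otimes F$, and $K\otimes K$. On the
$i$-th factor of $V^{\otimes n}$ we let
\[
  Kv_\pm=q^{\pm1}v_\pm,\qquad Ev_-=(-1)^{i-1}v_+,\qquad
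  Fv_+=(-1)^{i-1}v_-,\qquad Ev_+=Fv_-=0 .
\]
Neighboring factors carry opposite signs. Hence $E$ and $F$ annihilate
$\coev(1)$, and $\ev$ annihilates both
\begin{align*}
  E(v_-\otimes v_-)&=\pm(q^{-1}v_+\otimes v_--v_-\otimes v_+),\\
  F(v_+\otimes v_+)&=\pm(v_-\otimes v_+-q^{-1}v_+\otimes v_-).
\end{align*}
Inserting or deleting two neighboring factors preserves the parity of the other
positions. Therefore $\ev$ and $\coev$ are intertwiners in any two neighboring
positions. It is immediate from \eqref{eq:ev} that
\[
  (\ev\otimes1)(1\otimes\coev)=(1\otimes\ev)(\coev\otimes1)=1,\qquad
  \ev(\coev(1))=q+q^{-1}.
\]

\subsection{Tangles and cobordisms}\label{sec:tangles}

The objects of $\BN(P)$ are flat tangles in a disk $P$ with fixed endpoints.
Its morphisms are linear combinations of dotted cobordisms in $P\times[0,1]$,
up to isotopy and four local relations. A sphere is $0$, a sphere with one dot
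is $1$, two dots on one sheet give $0$, and a neck is the sum of the two ways
of cutting it and placing a dot on one side. Degrees of elementary moves are as
in Lemma~\ref{lem:basic}(1). The cube of resolutions of a tangle diagram $T$
gives a complex $\llbracket T\rrbracket$ of formal sums of shifted objects,
called the \emph{formal bracket}.

\begin{theorem}[{\cite[Theorems 1 and 4, Sections 6 and 11.2]{BN}}]
\label{thm:BN}
Each Reidemeister move induces a homotopy equivalence of formal brackets of
degree zero. Each birth, death, or saddle induces a homogeneous chain map.
These maps act as the identity outside the disk of the move. Movies of tangle
cobordisms that are isotopic relative to the boundary induce chain maps that
are homotopic up to sign.
\end{theorem}

We also use the following two general position statements. In both, the
isotopies between consecutive moves are part of the data.

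\begin{theorem}\label{thm:movies}\leavevmode
\begin{enumerate}
\item \textup{(Cerf \cite{Ce})} A generic dotted cobordism in $P\times[0,1]$ is
a sequence of isotopies and elementary moves. The sequences of isotopic
cobordisms are related by continuous deformations, exchanges of moves in
disjoint disks, and creations or cancellations of a pair consisting of a saddle
and a birth or death.
\item \textup{(Carter--Saito \cite{CS}; see \cite{GLW} for the annulus)} A
generic annular link cobordism is given by a \emph{movie}: a sequence of
isotopies of diagrams, Reidemeister moves, births, deaths, and saddles. Movies
of isotopic cobordisms are related by continuous deformations, exchanges of
moves in disjoint disks, and \emph{movie moves}. Each movie move takes place in
a disk and replaces a movie of a tangle cobordism with a movie of an isotopic
one.
\end{enumerate}
\end{theorem}

\end{document}
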